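\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title[A short proof of the Dogra--Pandit bound]{A short proof of the Dogra--Pandit bound for the Zilber--Pink locus of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dogra and Pandit have bounded the reduction modulo $p$ of the Zilber--Pink locus of a curve in an abelian variety, and, under a hypothesis on the isogeny factors, the locus itself. We give an elementary proof of their theorem. It yields bounds whose exponent of $p$ is linear, rather than exponential, in the dimension of the abelian variety.
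\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a prime $p$, and put $k=\overline{\F}_p$, $R=W(k)$ and $K=R[1/p]$. Let $X/R$ be a smooth projective curve with geometrically connected fibres of genus $g<p/2$. Let $\iota:X\to A$ be a morphism to an abelian scheme over $R$ of dimension $a$, such that $\Jac(X)\to A$ is surjective. Write $A^{[2]}\subset A(\Kb)$ for the union of the algebraic subgroups of codimension at least two. This is empty if $a<2$, so we assume $a\geq 2$; thus $2\leq a\leq g$ and $p\geq 5$. The \emph{Zilber--Pink locus} of $X$ is
\[
Z:=\{x\in X(\Kb):\iota(x)\in A^{[2]}\}.
\]
It is finite, by work of Habegger and Pila \cite{HP} over number fields and of Barroero and Dill \cite{BD} in general. Dogra and Pandit \cite{DP26} recently obtained explicit bounds by $p$-adic methods.

To state their result, let $\red:X(\Kb)\to X(k)$ be reduction, and set
\[
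r_1:=\#\red(Z\cap X(R)),\quad r_2:=\#\red(Z-X(R)),\quad
S:=1+\sum_{e=1}^{a-2}\frac{p^{2\binom{a}{e}}-1}{p-1}.
\]
Decompose $A_{\Kb}$ up to isogeny as $\prod_{i=1}^{n_A}A_i^{n_i}$, with the $A_i$ simple and pairwise non-isogenous. \emph{Property} (*) is the condition that $n_i\rk\End(A_i)<\dim A_i$ for every $i$.

\begin{theorem}[{\cite[Theorem 1]{DP26}}]\label{thm:DP}
Let $H$ be an ample line bundle on $A_k$.
\begin{enumerate}
\item $r_1\leq S\,p^{a}\,(\deg_HX_k+p(2g-2))\binom{2a-2}{a}(6p^2)^{a}\deg_HA_k$.
\item $r_2\leq(2g-2)S$.
\item If $A$ has property \textup{(*)}, then $\#Z\leq c\,\bigl(\kappa(1)\,r_1+\kappa(\tfrac1{2g})\,r_2\bigr)$, where
\[
c:=(4a)^a\,n_A\prod_{i=1}^{a}\binom{i+g+1}{g+1},\qquad
\kappa(\lambda):=1+\frac{1}{(\lambda-\frac1{p-1})\log p}.
\]
\end{enumerate}
\end{theorem}

When $p=2g+1$, the factor $\kappa(\frac1{2g})$ is read as $+\infty$. The purpose of this paper is to give a simpler proof of Theorem \ref{thm:DP}. We prove it in the following sharper form.

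\begin{theorem}\label{thm:main}
With notation as above, the following hold.
\begin{enumerate}
\item $r_1\leq a(a-1)\,2^{4a-6}\,p^{6a-5}\,(2g-2)$.
\item $r_2\leq\binom a2(2p^{4a-8}-1)(2g-2)$.
\item If $A$ has property \textup{(*)}, then
\[
\#Z\leq n_A\,(g-1)\binom{2a}{a}^2\left(\frac{p-1}{p-2}\,r_1+\frac{p-1}{p-2g+1}\,r_2\right).
\]
\end{enumerate}
\end{theorem}

Part (3) is proved one residue disc at a time, so the theorem also holds with any subset of $Z$ in place of $Z$. In particular it does not matter that we take points over $\Kb$, whereas \cite{DP26} writes $\overline{\Q}_p$.

\subsection{Comparison with the Buium--Coleman approach}
The proof in \cite{DP26} builds on the work of Raynaud \cite{raynaud}, Coleman \cite{coleman} and Buium \cite{buium} on the Manin--Mumford conjecture, and on its extensions in \cite{DP25} and \cite{approaches}. It treats in turn the unramified points, the points in one residue disc, and the ramified points. We keep this division, and replace the main argument in each part.

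For unramified points, \cite{DP26} describes the closure of $A^{[2]}(R)$ in an arithmetic jet space, using crystalline and Galois cohomology. Its intersection with the jet space of $X$ is shown to be finite using the universal vector extension in one case, and $\delta$-characters of order two in the other (supersingular) case. The intersection is then counted on a compactification. We instead cover $Z\cap X(R)$ by a bounded number of pairs of linear conditions modulo $p$. For each pair we write down one section of a line bundle on a cover of $X_k$, and count its zeroes. The use of the cover defined by multiplication by $p$ is Raynaud's idea \cite{raynaud}. The section is nonzero by a variant of the argument that Frobenius does not lift to a curve of genus at least two, which underlies both \cite{raynaud} and \cite[Proposition 1.10]{buium}. Because $p>2g-2$, this argument tolerates common zeroes of the two differentials involved, and the reduction type of $A$ plays no role.

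On a residue disc, we use the determinants of abelian integrals introduced in \cite{DP26}. There, their zeroes are counted with a theorem of Betts on iterated integrals \cite{betts}. Here we only need that a certain Wronskian is a regular pluricanonical form.

For ramified points, the principle of comparing valuations of terms in an abelian integral is Coleman's \cite{coleman}. In \cite{DP25} and \cite{DP26} it is carried out by classifying the slopes of Newton polygons in terms of the Verschiebung on de Rham cohomology. We choose a single differential whose integral has a gap in its expansion, so that one term dominates.

Apart from textbook facts on curves, abelian varieties and B\'ezout's inequality, we quote two results: Raynaud's exactness theorem for N\'eron models, and Honda's normal form for a formal group. Both are stated where they are used. No result of \cite{DP26} is assumed.

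Among later developments, Minamide \cite{minamide} has proved Coleman's conjecture on the ramification of torsion packets, and a proof of the Zilber--Pink conjecture for abelian varieties over $\overline{\Q}$ has been announced in \cite{openai}. Jet spaces are applied to more general subvarieties in a preprint of Dogra and Saha \cite{DS}, whose text we have not been able to consult. We use none of these.

\subsection{Plan of the paper}
Section \ref{sec:linear} turns membership of $Z$ into a linear condition depending on few parameters. Section \ref{sec:modp} reduces these conditions modulo $p$, and Section \ref{sec:unram} bounds the number of solutions of each, which gives part (1) of Theorem \ref{thm:main}. Section \ref{sec:disc} counts points in a disc. Section \ref{sec:ram} treats ramified points and finishes parts (2) and (3). Theorem \ref{thm:DP} is deduced in Section \ref{sec:compare}.

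\subsection{Notation}
We normalise $\val(p)=1$ and $|p|=1/p$. A bar over a point or a vector denotes its reduction. A \emph{coordinate} on $X$ is an \'etale map $t$ to $\mathbb{A}^1_R$ from an open subset meeting $X_k$. It is \emph{centred} at $x_1\in X(R)$ if $t(x_1)=0$; it then identifies the residue disc of $x_1$ with $\{|t|<1\}$.

Let $C/R$ be an abelian scheme. As $C(k)$ is torsion, the formal logarithm extends to a functorial, Galois equivariant homomorphism $\log:C(\Kb)\to\Lie(C)_{\Kb}$. It maps the kernel of $C(R)\to C(k)$ isomorphically to $p\Lie(C)$, with inverse $\exp$. We regard invariant differentials as linear forms on $\Lie(C)$, and use the same letter for a homomorphism and its derivative.

\section{Linear equations for the Zilber--Pink locus}\label{sec:linear}
In this section we arrange the abelian subvarieties of $A$ into a few linear families.

Since $k$ is algebraically closed, $\Gal(\Kb|K)$ acts trivially on the $\ell$-adic Tate module of an abelian scheme over $R$, for $\ell\neq p$. Hence all its geometric abelian subvarieties and quotients, and all homomorphisms between them, are defined over $K$. They have good reduction, and we identify them with their N\'eron models. We use the following theorem of Raynaud \cite[\S7.5, Theorem 4]{BLR}, which applies because the absolute ramification index of $R$ is less than $p-1$: \emph{a short exact sequence of abelian varieties over $K$ with good reduction extends to a short exact sequence of abelian schemes over $R$.} It follows that if $C$ is the quotient of $\Jac(X)$ by an abelian subvariety, then $\Jac(X)\to C$ is smooth, and so
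\begin{equation}\label{eq:inj}
H^0(C_k,\Omega)\to H^0(X_k,\Omega)\quad\text{is injective.}
\end{equation}
We identify differentials on such a $C$ with their pullbacks to $X$.

Let $A'$ be the quotient of $\Jac(X)$ by the identity component of the kernel of $\Jac(X)_K\to A_K$. Choose $x_0\in X(R)$, and let $j:X\to A'$ be the natural map sending $x_0$ to $0$. The isogeny $A'\to A$ identifies the Lie algebras over $K$, and
\[
L(x):=\log\iota(x)=\log j(x)+b,\qquad b:=\log\iota(x_0)\in\Lie(A')_K.
\]
From now on we keep the set $Z$ and \emph{write $A$ for $A'$}. This does not affect $a$, $n_A$ or (*), and it makes \eqref{eq:inj} valid for $A$ and its quotients by abelian subvarieties. All we shall use about a point $x\in Z$ is that
\begin{equation}\label{eq:Z}
L(x)\in\Lie(B)_{\Kb}\ \text{ for an abelian subvariety $B\subset A$ of codimension $\geq2$.}
\end{equation}

Fix an isogeny between $A$ and a product of simple abelian varieties. Call a subproduct $C$ \emph{minimal} if it consists of one factor of dimension at least two, or of two elliptic factors. Choose a basis of $H^0(A_K,\Omega)$ adapted to the product, and for each minimal $C$ fix two basis vectors $\eta_1,\eta_2$ belonging to $C$. This pair determines $C$, so there are at most $\binom a2$ minimal subproducts. Let $\Phi_C\subset\Hom(A,C)\otimes\Q$ be the affine subspace of elements which restrict to the identity on $C$.

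\begin{lemma}\label{lem:charts}
Every abelian subvariety $B\subset A$ of codimension at least two is killed by some $\phi\in\Phi_C$, with $C$ minimal. Moreover
\[
\dim\Phi_C\leq4a-8,\qquad\dim\Phi_C+\dim C\leq4a-6.
\]
\end{lemma}
\begin{proof}
Work up to isogeny. By semisimplicity, some subproduct $C'$ maps isomorphically to $A/B$. It contains a minimal subproduct $C$, and we take for $\phi$ the composite $A\to A/B\simeq C'\to C$.

If $C_0$ is simple, the division algebra $\End(C_0)\otimes\Q$ acts on the first rational homology of $C_0$, so has dimension at most $2\dim C_0$. Therefore $\rk\Hom(A_0,C_0)\leq2\dim A_0$ for every $A_0$. Take $A_0$ to be the product of the factors outside $C$. We find $\dim\Phi_C\leq2(a-\dim C)$ if $C$ is simple, and $\dim\Phi_C\leq4(a-2)$ if $C$ has two elliptic factors. Both inequalities follow.
\end{proof}

To count the reductions of the members of such a family we use the next lemma.

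\begin{lemma}\label{lem:count}
Let $f:\Q_p^s\to K^n$ be a polynomial map of degree at most $\delta$, where $\delta\geq1$. The points $[f(u)]\in\PP^{n-1}(K)$, for $f(u)\neq0$, have fewer than $2(\delta p)^s$ distinct reductions in $\PP^{n-1}(k)$.
\end{lemma}
\begin{proof}
The coefficients of $f$ span a finite-dimensional $\Q_p$-subspace $E\subset K^n$, in which $M=E\cap R^n$ is a $\Z_p$-lattice. A primitive vector of $M$ is primitive in $R^n$, so it suffices to count the reductions in $\PP(M)(\F_p)$.

The Zariski closure of the image of $[f]$ in $\PP(E)$ is irreducible of dimension $s'\leq s$. Its degree is at most $\delta^{s}$, by B\'ezout's inequality applied to the preimage of a general linear section. Its closure in $\PP(M)$ is flat over $\Z_p$, so the special fibre has pure dimension $s'$ and the same degree.

An affine variety over $k$ of pure dimension $m$ and degree $\Delta$ has at most $\Delta p^m$ points with coordinates in $\F_p$. (This standard bound follows by induction, on cutting each component by $p$ level sets of a nonconstant coordinate.) Applying it to the cone over the special fibre gives at most $\delta^sp^{s+1}/(p-1)<2(\delta p)^s$ projective points.
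\end{proof}

\section{The equations modulo $p$}\label{sec:modp}
For an affine subspace $\Pi\subset\Lie(A_k)$, let $X_\Pi$ be the set of $x\in X(R)$ such that
\[
j(x)\in pA(R)+\exp(p\xi)\quad\text{for some $\xi\in\Lie(A)$ with $\overline\xi\in\Pi$.}
\]
Our aim in this section is the following.

\begin{proposition}\label{prop:cover}
The set $Z\cap X(R)$ is covered by at most $a(a-1)(2p)^{4a-6}$ sets $X_\Pi$ with $\Pi$ of codimension two.
\end{proposition}

We first recall a construction familiar from Serre--Tate theory \cite{katz}. For an abelian scheme $C/R$, let $D(C)$ be the group of initial terms of sequences $(P_n)_{n\geq0}$ in $C(R)$ with $pP_{n+1}=P_n$. Let $Q(C)\subset\Lie(C)_K$ be the $\Q_p$-span of $\log D(C)$.

\begin{lemma}\label{lem:div}
The group $D(C)$ surjects onto $C(k)$, and $\dim_{\Q_p}Q(C)\leq\dim C$.
\end{lemma}
\begin{proof}
The kernel of reduction is $p$-adically complete. Hence every sequence $(z_n)$ in $C(k)$ with $pz_{n+1}=z_n$ lifts uniquely to such a sequence in $C(R)$, namely $P_n=\lim_mp^m\widetilde z_{n+m}$ for arbitrary lifts $\widetilde z_n$. As $C(k)$ is divisible, the first claim follows.

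As $C(k)$ is torsion, $Q(C)$ is spanned by the logarithms coming from sequences with $z_0=0$. These sequences form the Tate module $T_pC(k)\simeq\Z_p^f$, where $f\leq\dim C$. The map $(z_n)\mapsto\log P_0$ from this module to $p\Lie(C)$ is additive, and is therefore $\Z_p$-linear.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Let $x\in Z\cap X(R)$. By \eqref{eq:Z} and Lemma \ref{lem:charts}, $\phi(L(x))=0$ for some minimal $C$ and some $\phi\in\Phi_C$. By Lemma \ref{lem:div} we may write $j(x)=P+\exp(p\xi)$, with $P\in D(A)\subset pA(R)$ and $\xi\in\Lie(A)$. Then $q:=\phi(\log P)$ lies in $Q(C)$, and $\xi$ is a common zero of the affine-linear functions
\[
\ell_i(\tau):=\eta_i\bigl(\phi(p\tau+b)+q\bigr)\qquad(i=1,2)
\]
on $\Lie(A)_K$. They are linearly independent, because $\phi$ is surjective.

Let $M\simeq R^{a+1}$ be the module of affine-linear functions $\Lie(A)\to R$. The reduction of $(K\ell_1+K\ell_2)\cap M$ is a two-dimensional space of affine-linear functions on $\Lie(A_k)$, all vanishing at $\overline\xi$. It therefore cuts out an affine subspace $\Pi$ of codimension two, and $x\in X_\Pi$.

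This subspace is determined by the reduction of the Pl\"ucker point $[\ell_1\wedge\ell_2]\in\PP(\wedge^2M)(K)$. For fixed $C$, the vector $\ell_1\wedge\ell_2$ is a polynomial of degree at most two in $(\phi,q)$. By Lemmas \ref{lem:charts} and \ref{lem:div}, this pair is described by at most $4a-6$ parameters in $\Q_p$. So by Lemma \ref{lem:count}, each of the at most $\binom a2$ choices of $C$ gives at most $2(2p)^{4a-6}$ subspaces.
\end{proof}

\section{Bounding unramified points}\label{sec:unram}
Part (1) of Theorem \ref{thm:main} is obtained by multiplying the bound of Proposition \ref{prop:cover} by the following one, whose proof occupies this section.

\begin{proposition}\label{prop:one}
If $\Pi$ has codimension two, then $\#\red(X_\Pi)\leq p^{2a+1}(2g-2)$.
\end{proposition}

After translating $j$ by a point of $\exp(p\Lie(A))$, we may assume that $\Pi$ is the common kernel of two differentials $\omega_1,\omega_2\in H^0(A_k,\Omega)$. They are linearly independent on $X_k$ by \eqref{eq:inj}. Given a coordinate $t$, we write $\omega_i=w_i\,dt$ on $X_k$.

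For a $k$-algebra $T$, let $W_2(T)$ be the $R$-algebra of Witt vectors $(\alpha_0,\alpha_1)$ of length two. The kernel $I=\{(0,\beta)\}$ of $W_2(T)\to T$ satisfies $I^2=pI=0$ and
\begin{equation}\label{eq:witt}
(\alpha_0,\alpha_1)\cdot(0,\beta)=(0,\alpha_0^p\beta).
\end{equation}
Thus the kernel of $A(W_2(T))\to A(T)$ is $\Lie(A_k)\otimes_k I$, and is killed by $p$. For $y$ in this kernel, define $\langle\omega_i,y\rangle\in T$ by $(\omega_i\otimes1)(y)=(0,\langle\omega_i,y\rangle)$. If $T=k$ and $y$ is $\exp(p\xi)$ modulo $p^2$, then $(\omega_i\otimes1)(y)=p\,\omega_i(\overline\xi)$, which is zero when $\overline\xi\in\Pi$.

\subsection{A section on a cover of $X_k$}
The pullback of $[p]:A_k\to A_k$ along $j$ is finite flat of degree $p^{2a}$ over $X_k$. Let $Y$ be the normalisation of the underlying reduced curve; it may be disconnected. It comes with maps
\[
\pi:Y\to X_k,\qquad u:Y\to A_k,\qquad j\circ\pi=pu,\qquad\deg\pi\leq p^{2a}.
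\]
On an affine open $\Spec T\subset Y$, smoothness lets us choose lifts $\widetilde\pi\in X(W_2(T))$ of $\pi$ and $\widetilde u\in A(W_2(T))$ of $u$. The point $p\widetilde u$ does not depend on the choice of $\widetilde u$. Put
\[
s_i:=\langle\omega_i,\,j(\widetilde\pi)-p\widetilde u\rangle\in T,\qquad
\theta:=s_1\,\omega_2^{\otimes p}-s_2\,\omega_1^{\otimes p}.
\]
Over the domain of a coordinate $t$, the lifts $\widetilde\pi$ correspond bijectively to the elements $t'\in T$, through $\widetilde\pi^*t=(t,t')$. By \eqref{eq:witt}, the dependence of $s_i$ on $t'$ is
\begin{equation}\label{eq:s}
s_i(t')=s_i(0)+w_i^p\,t'.
\end{equation}
Hence $\theta$ does not depend on $\widetilde\pi$. It is therefore a global section of the line bundle $\pi^*\Omega_{X_k}^{\otimes p}$, whose total degree is at most $p^{2a+1}(2g-2)$.

Let $x\in X_\Pi$, say $j(x)=pP+\exp(p\xi)$ with $\overline\xi\in\Pi$. Choose $z\in Y(k)$ with $\pi(z)=\overline x$ and $u(z)=\overline P$. Take $t$ centred at $x$, and $t'=0$. At $z$, the points $\widetilde\pi$ and $p\widetilde u$ specialise to $x$ and $pP$ modulo $p^2$, so $s_1(z)=s_2(z)=0$. Thus $\theta$ has a zero above every point of $\red(X_\Pi)$, and Proposition \ref{prop:one} follows from the next lemma.

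\subsection{Non-vanishing of the section}
\begin{lemma}\label{lem:nonzero}
The section $\theta$ is not identically zero on any component of $Y$.
\end{lemma}
\begin{proof}
Suppose that it vanishes on a component with function field $E$. By \eqref{eq:s}, there is then a unique lift $\widetilde\pi\in X(W_2(E))$ with $s_1=s_2=0$. For every coordinate $t$, the corresponding $t'\in E$ has the property that
\begin{equation}\label{eq:reg}
w_i^p\,t'=-s_i(0)\ \text{ is regular over the domain of $t$.}
\end{equation}
Let $E'\subset E$ be generated over $k(X_k)$ by $t'$, for one coordinate $t$. Then $\widetilde\pi$ is defined over $W_2(E')$, so $E'$ is independent of $t$. Let $Y'$ be the smooth projective curve with function field $E'$, and let $n$ be its degree over $X_k$.

The map $[p]$ is a purely inseparable isogeny followed by an \'etale one. So $Y'$ is purely inseparable over an \'etale cover of $X_k$. Purely inseparable maps preserve the genus, and hence
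\begin{equation}\label{eq:genus}
\deg\Omega_{Y'}\leq n(2g-2).
\end{equation}

We use Serre's map \cite{serre}
\[
\mathrm D:W_2(E')\to\Omega_{E'/k},\qquad(\alpha_0,\alpha_1)\mapsto\alpha_0^{p-1}d\alpha_0+d\alpha_1.
\]
It kills $W_2(k)$, is additive, and satisfies $\mathrm D(\alpha\beta)=\alpha_0^p\mathrm D\beta+\beta_0^p\mathrm D\alpha$. Indeed, in the universal case it is $p^{-1}d$ applied to the ring homomorphism $\alpha\mapsto\alpha_0^p+p\alpha_1$. So $\mathrm D\circ\widetilde\pi^*$ is a derivation, when functions on $X$ act on $\Omega_{E'/k}$ through their $p$th powers. The induced map on differentials sends $\omega_i$ to
\[
\zeta_i:=w_i^p\,(t^{p-1}dt+dt')=w_i^p\,t^{p-1}dt+d(w_i^p\,t').
\]
In particular $\zeta_i$ is independent of $t$, and by \eqref{eq:reg} it is regular on all of $Y'$.

Next, $\zeta_i\neq0$. If $dt\neq0$ in $\Omega_{E'/k}$, then $1,t,\ldots,t^{p-1}$ is a basis of $E'$ over $E'^p$, so $t^{p-1}dt$ is not exact. If $dt=0$, then $d$ kills $k(X_k)$; since it does not kill $E'$, we have $dt'\neq0$.

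The function $\zeta_1/\zeta_2$ is thus a ratio of nonzero regular differentials on $Y'$, and by \eqref{eq:genus} its degree is at most $n(2g-2)$. But it equals $(\omega_1/\omega_2)^p$, where $\omega_1/\omega_2$ is a nonconstant function on $X_k$. So its degree is at least $np$, which contradicts $p>2g$.
\end{proof}

\section{Counting points in a residue disc}\label{sec:disc}
Fix $x_1\in X(R)$ and a coordinate $t$ centred at $x_1$. For $\lambda>\frac1{p-1}$, put
\[
\mu(\lambda):=\frac{\lambda}{\lambda-\frac1{p-1}}.
\]
This section establishes the following estimate.

\begin{proposition}\label{prop:disc}
If $A$ has property \textup{(*)}, then at most $n_A(g-1)\binom{2a}a^2\mu(\lambda)$ points $x\in Z$ in the residue disc of $x_1$ satisfy $\val(t(x))\geq\lambda$.
\end{proposition}

The first lemma is the low rank construction of \cite[\S7]{DP26}.

\begin{lemma}\label{lem:poly}
If $A$ has property \textup{(*)}, there are nonzero polynomials $F_1,\ldots,F_{n_A}$ on $\Lie(A)_K$, of degree at most $a$, such that for each abelian subvariety $B\neq A$ some $F_i$ vanishes on $\Lie(B)_{\Kb}$.
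\end{lemma}
\begin{proof}
Fix $i$, and view $V=\Lie(A_i)_{\Kb}$ as a module over $\End(A_i)\otimes\Kb$. Let $m$ be the largest dimension of a submodule generated by $n_i-1$ elements. By (*), $m<\dim V$, so some $n_i$ elements generate a submodule of dimension greater than $m$.

A vector $\xi\in\Lie(A)_{\Kb}$ has components $\xi_1,\ldots,\xi_{n_i}$ in $V$. The submodule they generate is the column space of the matrix with columns $\alpha\xi_l$, where $\alpha$ runs through a basis of $\End(A_i)$. Hence some minor $F_i$ of this matrix, of size $m+1\leq a$, is a nonzero polynomial in $\xi$.

Now $B$ is killed by a nonzero homomorphism to some $A_i$. On $\Lie(B)_{\Kb}$ this gives a nontrivial relation $\sum\alpha_l\xi_l=0$ with coefficients in the division algebra $\End(A_i)\otimes\Q$. One generator $\xi_l$ is then redundant, so $F_i(\xi)=0$.
\end{proof}

Let $\mathcal H\subset K[\![t]\!]$ be the ring of series converging on $|t|<1$. Choose a basis $\omega_1,\ldots,\omega_a$ of $H^0(A_K,\Omega)$. On our disc, the components of $L$ are series $f_1,\ldots,f_a\in\mathcal H$ with $df_i=\omega_i$. Put $N:=\binom{2a}a$. The first assertion below is a case of a theorem of Ostrowski \cite{ostrowski}.

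\begin{lemma}\label{lem:wronskian}
The $f_i$ are algebraically independent. The Wronskian of the $N$ monomials of degree at most $a$ in the $f_i$ has at most $(g-1)N(N-1)$ zeroes in $|t|<1$, counted with multiplicity.
\end{lemma}
\begin{proof}
Extend $\partial=d/dt$ to $K(X)[T_1,\ldots,T_a]$ by $\partial T_i=\omega_i/dt$. It commutes with the substitution $T_i\mapsto f_i$, with the operators $\partial/\partial T_i$, and with translations of the $T_i$ by constants.

Suppose the substitution has a nonzero kernel. Take a monic element $F$ of the kernel whose leading monomial is least in the degree-lexicographic order. By minimality $\partial F=0$. Some iterated partial derivative of $F$ has degree exactly one, say $\sum c_iT_i+h$, and it too is killed by $\partial$. So the $c_i$ are constants and $\sum c_i\omega_i=-dh$. This is impossible, because a nonzero regular differential on $X_K$ is not exact.

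Hence the Wronskian $W_t$ of the monomials of degree at most $a$ in the $T_i$ is nonzero. Translations act unipotently on the $K$-span of these monomials, so they fix $W_t$. Therefore $W_t\in K(X)$. The same construction applies to any nonconstant function $t$ on $X_K$, and $W_t$ is regular wherever $t$ is regular and \'etale. By the chain rule, $W_t\,(dt)^{\otimes\binom N2}$ does not depend on $t$. It is thus a nonzero global section of $\Omega_{X_K}^{\otimes\binom N2}$, and has $(2g-2)\binom N2$ zeroes.
\end{proof}

Wronskians are a classical means of counting zeroes (see \cite{VP}). The estimate for the $h_i$ in the next proof is an easy form of those of Dwork and Robba \cite{DR}; see also \cite{bezivin}.

\begin{lemma}\label{lem:zeros}
Let $U\subset\mathcal H$ be a $K$-subspace of dimension $N$ whose Wronskian $W$ has at most $w$ zeroes in $|t|<1$, counted with multiplicity. Then a nonzero $f\in U$ has at most $\mu(\lambda)(w+N-1)$ zeroes in $|t|\leq r:=p^{-\lambda}$.
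\end{lemma}
\begin{proof}
For $0<\rho<1$ let $|\sum c_mt^m|_\rho=\max|c_m|\rho^m$. The largest $m$ attaining the maximum is the number of zeroes in $|t|\leq\rho$. In particular $|W|_\rho\leq r^{-w}|W|_r$. This norm extends multiplicatively to the fraction field of $\mathcal H$, where $|\partial h|_\rho\leq|h|_\rho/\rho$. By the Leibniz rule, the norm $\|\sum h_i\partial^i\|:=\max|h_i|_\rho\rho^{-i}$ on differential operators is submultiplicative.

Let $v_1,\ldots,v_N$ be a basis of $U$. Put $\mathcal D_0=1$ and $\mathcal D_i=(\partial-u_i'/u_i)\mathcal D_{i-1}$, where $u_i=\mathcal D_{i-1}v_i$. Here $u_i\neq0$, since the kernel of $\mathcal D_{i-1}$ is spanned by $v_1,\ldots,v_{i-1}$. Then $\mathcal D_N$ is monic of order $N$, kills $U$, and has norm at most $\rho^{-N}$.

Let $n$ be the number of zeroes of $f=\sum c_mt^m$ in $|t|\leq r$. Divide $\partial^n$ on the right by $\mathcal D_N$. No step of the division increases the norm, so the remainder gives an identity
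\[
\partial^nv=\sum_{i<N}h_i\,\partial^iv\quad(v\in U),\qquad|h_i|_\rho\leq\rho^{-n}\ \text{ for all $\rho<1$}.
\]
By Cramer's rule $Wh_i\in\mathcal H$. For $r<\rho<1$ we therefore have
\[
|Wh_i|_r\leq|Wh_i|_\rho\leq\rho^{-n}r^{-w}|W|_r.
\]
Letting $\rho\to1$ gives $|h_i|_r\leq r^{-w}$. Hence
\[
|n!\,c_n|\leq|\partial^nf|_r\leq r^{-w-N+1}|f|_r=r^{\,n-w-N+1}|c_n|.
\]
Thus $\lambda(n-w-N+1)\leq\val(n!)\leq n/(p-1)$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
By \eqref{eq:Z} and Lemma \ref{lem:poly}, each point of $Z$ in the disc is a zero of one of the $n_A$ series $F_i(f_1,\ldots,f_a)$. By Lemma \ref{lem:wronskian} these are nonzero, and Lemma \ref{lem:zeros} applies to them with $w=(g-1)N(N-1)$. Finally $w+N-1\leq(g-1)N^2$.
\end{proof}

\section{Bounding ramified points}\label{sec:ram}
It remains to show that ramified points of $Z$ lie in few residue discs, and not too near the boundary of those discs.

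\begin{proposition}\label{prop:ram}
Let $x$ and $B$ be as in \eqref{eq:Z}. Let $t$ be a coordinate centred at a point $x_1\in X(R)$ with $\overline x_1=\overline x$.
\begin{enumerate}
\item We have $\val(t(x))\geq\frac1{2g-2}$.
\item If $x\notin X(R)$, then every differential in $H^0((A/B)_k,\Omega)\subset H^0(X_k,\Omega)$ vanishes at $\overline x$.
\end{enumerate}
\end{proposition}

We first explain how this completes the proof of Theorem \ref{thm:main}. Let $x\in Z-X(R)$, and let $\phi\in\Phi_C$ kill $B$, as in Lemma \ref{lem:charts}. The differential $\phi^*\eta_1$ is nonzero and comes from $A/B$. By \eqref{eq:inj} and Proposition \ref{prop:ram}(2), the reduction of $[\phi^*\eta_1]\in\PP(H^0(X_K,\Omega))$ is the class of a nonzero differential on $X_k$ vanishing at $\overline x$. Now $\phi^*\eta_1$ has degree at most one in $\phi$, and $\dim\Phi_C\leq4a-8$. By Lemma \ref{lem:count}, each $C$ gives at most $2p^{4a-8}-1$ such classes. Each class has at most $2g-2$ zeroes, and part (2) follows.

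For part (3), apply Proposition \ref{prop:disc} with $\lambda=1$ to the $r_1$ discs meeting $Z\cap X(R)$. By Proposition \ref{prop:ram}(1), we may apply it with $\lambda=\frac1{2g-2}$ to the $r_2$ discs meeting $Z-X(R)$. The two values of $\mu$ are $\frac{p-1}{p-2}$ and $\frac{p-1}{p-2g+1}$.

\subsection{Honda coordinates}
We need the following normal form.

\begin{theorem}[Honda {\cite[Theorems 2 and 4]{honda}}]\label{thm:honda}
Let $\omega_1,\ldots,\omega_d$ be a basis of the invariant differentials of a commutative formal Lie group over $R$. There are coordinates $y_1,\ldots,y_d$ on the group in which the logarithm, that is, the column vector $(\int\omega_i)_i$, has the form
\[
\sum_{n\geq0}\Lambda_n\,(y_1^{p^n},\ldots,y_d^{p^n})^{\mathrm T},\qquad
\Lambda_0=1,\quad p\Lambda_n\in\sum_{m<n}\Lambda_m\Mat_d(R)\ \ (n\geq1).
\]
\end{theorem}

In Honda's notation $\sum\Lambda_nT^n=u^{-1}p$ for a special element $u$, and the last condition comes from comparing coefficients in $(\sum\Lambda_nT^n)u=p$.

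Let $d=\dim(A/B)\geq2$. Let $\gamma:X\to A/B$ be the map induced by $j$, translated so that $\gamma(x_1)=0$. By \eqref{eq:Z}, $\log\gamma(x)$ is the image of $-L(x_1)$, so
\begin{equation}\label{eq:rational}
\log\gamma(x)\in\Lie(A/B)_K.
\end{equation}
By \eqref{eq:inj}, there is a basis $\omega_1,\ldots,\omega_d$ of $H^0(A/B,\Omega)$ whose reductions vanish at $\overline x$ to orders $e_i-1$, where
\[
1\leq e_1<e_2<\cdots<e_d\leq2g-1\leq p-2.
\]
Apply Theorem \ref{thm:honda} to this basis, and pull the $y_i$ back along $\gamma$ to elements of $tR[\![t]\!]$. We have $y_i\equiv\int\omega_i$ modulo $t^p$, so the reduction of $y_i$ modulo $p$ has order exactly $e_i$. Putting $\lambda:=\val(t(x))>0$, we obtain
\begin{equation}\label{eq:valy}
\val(y_i(x))=e_i\lambda\ \text{ if }e_i\lambda<1,\qquad\val(y_i(x))\geq1\ \text{ otherwise.}
\end{equation}

\subsection{Proof of Proposition \ref{prop:ram}}
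The main step is the following.

\begin{lemma}\label{lem:gap}
We have $e_1\lambda\geq1$.
\end{lemma}
\begin{proof}
Suppose not. Give the monomial $y_i^{p^n}$ the \emph{weight} $e_ip^n$. Since $e_d<p$, the weights are distinct and increase with $(n,i)$ in lexicographic order. Let $m=e_lp^s$ be the largest weight with $m\lambda<1$. The ratio of the next weight to $m$ is $e_{l+1}/e_l$ if $l<d$, and $pe_1/e_d$ if $l=d$. Both are less than $p-1$, the second because $e_1<e_d<p$. Hence
\begin{equation}\label{eq:m}
(p-1)m\lambda>1,\qquad e_1p^{s+1}\lambda\geq1.
\end{equation}

Exactly $d-1$ weights lie strictly between $m$ and $pm$. So there is a nonzero $K$-linear combination
\[
f=\sum_{n\geq0}\sum_{i=1}^dc_{n,i}\,y_i^{p^n}
\]
of the $d$ components of the logarithm in which the monomials of these weights do not occur. Scale $f$ so that the least valuation of a coefficient $c_{n,i}$ with $n\leq s$ is zero. The row vector $(c_{n,i})_i$ is $(c_{0,i})_i\Lambda_n$, so Theorem \ref{thm:honda} and induction give $\val(c_{s+h,i})\geq-h$ for $h\geq0$. We evaluate the nonzero terms of $f$ at $x$, using \eqref{eq:valy} and \eqref{eq:m}.
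\begin{itemize}
\item Terms with $n\leq s$ have weight at most $m$. Their valuations have the distinct nonzero fractional parts $e_ip^n\lambda$. So exactly one of them has least valuation, and this valuation lies in $(0,m\lambda]$.
\item Terms with $n=s+1$ have $i\geq l$. Their valuations are at least $pm\lambda-1>m\lambda$.
\item Terms with $n=s+h$ and $h\geq2$ have valuation at least
\[
e_1p^{s+h}\lambda-h\geq p^{h-1}-h\geq1>m\lambda.
\]
\end{itemize}
Therefore $0<\val(f(x))<1$. But $f(x)\in K$ by \eqref{eq:rational}, a contradiction.
\end{proof}

Part (1) of Proposition \ref{prop:ram} follows, as $e_1<e_2\leq2g-1$. For part (2), Lemma \ref{lem:gap} and \eqref{eq:valy} give $\val(y_i(x))\geq1$ for all $i$. The logarithm is injective on this polydisc, since $\val(\Lambda_n)\geq-n>1-p^n$ for $n\geq1$. It is also Galois equivariant, so \eqref{eq:rational} shows that all the $y_i(x)$ lie in $R$. If $e_1=1$, then $R[\![t]\!]=R[\![y_1]\!]$ and hence $x\in X(R)$. So $x\notin X(R)$ forces $e_1\geq2$, which is the assertion of part (2). \qed

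\section{Comparing the bounds}\label{sec:compare}
Finally, we check that Theorem \ref{thm:main} implies Theorem \ref{thm:DP}. Recall that $p>2a$. If $a=2$ then $S=1$. If $a\geq3$, the term $e=a-2$ gives $S\geq p^{a^2-a-1}$.

For part (1), we have $\binom{2a-2}a\geq\binom a2$, so the bound in Theorem \ref{thm:DP} is at least $\binom a26^aS\,p^{3a+1}(2g-2)$. It thus suffices to show that
\[
2^{4a-5}p^{3a-6}\leq6^aS.
\]
For $a=2$ this reads $8\leq36$. For $a\geq3$ we have $a^2-a-1\geq(3a-6)+(a-1)$, and it follows from $2^{4a-5}\leq6^a5^{a-1}$.

For part (2) we need $\binom a2(2p^{4a-8}-1)\leq S$. This is an equality when $a=2$. When $a\geq3$ it follows from $a(a-1)\leq p^{a^2-5a+7}$. For $a=3$ the latter reads $6\leq p$, and for $a\geq4$ the exponent is at least three.

For part (3), note that
\[
\binom{2a}a\leq4^a,\qquad\binom{2a}a\leq\binom{a+g+1}{g+1},\qquad g-1\leq\binom{g+2}{g+1}.
\]
Hence $n_A(g-1)\binom{2a}a^2\leq c$. Also
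\[
\mu(\lambda)=1+\frac1{(\lambda-\frac1{p-1})(p-1)}\leq\kappa(\lambda),
\]
and $\kappa$ is decreasing. So $\mu(1)\leq\kappa(1)$ and $\mu(\frac1{2g-2})\leq\kappa(\frac1{2g})$, which completes the proof of Theorem \ref{thm:DP}.

\end{document}
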